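\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eh}{\widehat{\mathbb E}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\ii}{{\rm i}}
\newcommand{\au}{\overline a}
\newcommand{\al}{\underline a}
\newcommand{\eps}{\varepsilon}
\newcommand{\qv}[1]{\langle #1\rangle}

\title{Systems of Second Order Backward\\ Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the theorem of Pardoux and Peng on systems of backward stochastic differential equations with a Lipschitz generator does not extend to second order equations, or to equations driven by a $G$-Brownian motion. Uniqueness fails on every time interval for two equations with a constant linear generator and a quadratic terminal condition. More generally, we determine exactly which couplings between the equations guarantee uniqueness, and we prove that the same ones guarantee existence in the usual $G$-spaces. Finally, we use our construction to give a negative answer to Peng's question on the representation of $G$-martingales, with a terminal condition which is continuously differentiable in the path.
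\end{abstract}

\section{Introduction}

The theory of non-linear backward stochastic differential equations (BSDEs) starts with a theorem about systems. Given a Brownian motion $B$, a square integrable $\R^n$-valued random variable $\xi$ and a generator $f$, Pardoux and Peng \cite{pp} proved that exactly one adapted square integrable pair $(Y,Z)$ satisfies
$$Y_t=\xi+\int_t^Tf_s(Y_s,Z_s)ds-\int_t^TZ_sdB_s,\quad t\in[0,T],$$
as soon as $f$ is Lipschitz in $(y,z)$ and $f(0,0)$ is square integrable. The $n$ equations may be coupled in any way.

\vspace{0.5em}
When the volatility of $B$ is uncertain, BSDEs are replaced by the second order BSDEs (2BSDEs) of Cheridito, Soner, Touzi and Victoir \cite{cstv} and Soner, Touzi and Zhang \cite{stz}, or by the $G$-BSDEs of Hu, Ji, Peng and Song \cite{hjps}, which are formulated under the $G$-expectation of Peng \cite{pengbook}. In \cite{stz} and \cite{hjps}, the equation holds under a family of mutually singular measures, and it contains a non-decreasing process $K$ subject to a minimum condition. For $n=1$, both papers prove well-posedness for Lipschitz generators. This theory has since been extended to lower obstacles by Matoussi, Possama\"i and Zhou \cite{mpz}, and to measurable data by Possama\"i, Tan and Zhou \cite{ptz}. We refer to \cite{prs} for recent work with jumps.

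\vspace{0.5em}
Much less is known for $n\geq2$. Generators which do not depend on $z$ are treated in \cite{pengbook}. Liu \cite{liu} proved existence and uniqueness for \emph{diagonal} Lipschitz generators, whose $i$-th component depends on $z$ only through $z^i$, and Hu, Tang and Wang \cite{htw} considered diagonal generators with quadratic growth. To our knowledge, the case of a general Lipschitz generator has remained open. The difficulty is that the scalar estimates of \cite{stz,hjps,mpz} control the difference of two processes $Z$ only by the square root of the difference of the data, which is not enough for a Picard iteration.

\vspace{0.5em}
In this paper we settle the problem, and the answer is negative. Let $B$ be one-dimensional, with $\al\,dt\leq d\qv B_t\leq\au\,dt$ and $0<\al<\au$. We prove that for every $T>0$, the system
\begin{equation}\label{example}
\begin{cases}
\displaystyle Y^1_t=|B_T|^2+\int_t^TZ^2_sds-\int_t^TZ^1_sdB_s+K^1_T-K^1_t,\\[0.9em]
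\displaystyle Y^2_t=-|B_T|^2+\int_t^TZ^1_sds-\int_t^TZ^2_sdB_s+K^2_T-K^2_t,
\end{cases}
\end{equation}
has a continuum of solutions with distinct initial values, and in each of them $Y$ is a continuous function of the path. Our main result, Theorem \ref{main}, is a complete classification. Draw an arrow from $i$ to $j\neq i$ when $f^i$ is allowed to depend on $y^j$ or on $z^j$. Then uniqueness holds for all Lipschitz data if and only if no arrow coming from a dependence on $z$ lies on a cycle, and existence holds for all Lipschitz data under exactly the same condition. In this sense Liu's theorem, applied block by block, cannot be improved.

\vspace{0.5em}
In our construction, as in \cite{mpz}, the process $K$ can take over an additional finite variation term without any new unknown being introduced, and everything then rests on the minimum condition. In \cite{mpz} this term keeps the solution above an obstacle. Here it compensates for the fact that two components have different optimal volatilities. This reduces non-uniqueness to the construction of a non-zero solution, vanishing at time $T$, of a linear path-dependent system with two different diffusion coefficients. We show that such a system turns certain terminal conditions bounded by $1$ into arbitrarily large initial values, and we repeat this on infinitely many intervals accumulating at $T$. Cascades of this type are classical in counterexamples to uniqueness for PDEs (see Pli\'s \cite{plis} and Miller \cite{miller}). The amplification is reminiscent of the failure of the maximum modulus principle for parabolic systems \cite{km}, and of the unbounded variation of the path measures attached to higher order equations \cite{hoch}.

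\vspace{0.5em}
One of our tools also answers a question on scalar equations. Peng \cite{peng07} asked whether the non-increasing part of every $G$-martingale has the form $\int\Tr[\gamma\,d\qv B]-\int 2G(\gamma)dt$. The decomposition with an unspecified monotone part is due to Soner, Touzi and Zhang \cite{stzG} and Song \cite{song}. Peng, Song and Zhang \cite{psz} obtained $\gamma$ on a subspace defined by a stronger metric (see also \cite{song19}). We show that this part need not be absolutely continuous, even for a bounded terminal condition of class $C^{1,\beta}$ on the path space for all $\beta<1$.

\vspace{0.5em}
We proceed as follows. Section \ref{sec.prel} fixes the notations and defines the systems. In Section \ref{sec.prop}, we treat the well-posed couplings and explain how $K$ absorbs a perturbation. Section \ref{sec.constr} contains the construction and the main result. Section \ref{sec.rep} deals with $G$-martingales, and one regularity estimate is left to the Appendix.

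\section{Preliminaries}\label{sec.prel}

We fix $T>0$ and $d\geq1$. We write $\Omega$ for the space of continuous paths from $[0,T]$ to $\R^d$ which start at $0$, with the uniform norm, $B$ for the canonical process and $(\mathcal F_t)$ for its filtration. Matrices are given the operator norm.

\subsection{The Probability Measures}

Throughout the paper, $\Sigma$ is a compact convex set of positive definite symmetric $d\times d$ matrices \emph{with more than one element}, and
$$G(\gamma):=\frac12\sup_{a\in\Sigma}\Tr[a\gamma].$$
Let $\mathcal P$ be the set of the laws $\Pb^\alpha$ of $\int_0^\cdot\alpha_s^{1/2}dB_s$ under the Wiener measure, where $\alpha$ is progressively measurable with values in $\Sigma$. We set $\Eh:=\sup_{\Pb\in\mathcal P}\E^\Pb$. Quasi-surely (q.s.) means $\Pb$-a.s. for all $\Pb\in\mathcal P$, and $\mathcal P(t,\Pb)$ is the set of elements of $\mathcal P$ which agree with $\Pb$ on $\mathcal F_t$.

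\vspace{0.5em}
Our constructions use a single direction. We choose a unit vector $e\in\R^d$ such that
\begin{equation}\label{direction}
0<\al:=\min_{a\in\Sigma}e\cdot ae<\au:=\max_{a\in\Sigma}e\cdot ae,
\end{equation}
and we put $X:=e\cdot B$. Thus $\al\,dt\leq d\qv X_t\leq\au\,dt$, q.s. Since $\Sigma$ contains two distinct symmetric matrices, \eqref{direction} holds on a dense open set of unit vectors.

\subsection{The Spaces and Norms}

Let ${\rm Lip}(\Omega_t)$ be the set of bounded Lipschitz functions of finitely many values of $B$ on $[0,t]$. For $p\geq1$, its completion for the norm $\Eh[|\cdot|^p]^{1/p}$ is $L^p_G(\Omega_t)$, and $L^p_G:=L_G^p(\Omega_T)$.

\vspace{0.5em}
$M^p_G$ and $H^p_G$ are the completions of the set of step processes $\sum_l\eta_l1_{[t_l,t_{l+1})}$, $\eta_l\in{\rm Lip}(\Omega_{t_l})$, for the respective norms
$$\Eh\left[\int_0^T|\eta_t|^pdt\right]^{1/p}\quad\text{and}\quad\Eh\left[\left(\int_0^T|\eta_t|^2dt\right)^{p/2}\right]^{1/p}.$$

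$S^p_G$ is the completion of the set of processes $h(t,B_{t_1\wedge t},\dots,B_{t_l\wedge t})$, with $h$ bounded and Lipschitz, for the norm $\Eh[\sup_t|\cdot|^p]^{1/p}$. We keep these notations for vectors and matrices.

\vspace{0.5em}
We will use the following standard facts, for which we refer to \cite{dhp,pengbook,stzG}.
\begin{itemize}
\item[(P1)] The conditional $G$-expectation $\Eh_t:L^1_G\to L^1_G(\Omega_t)$ has the tower property and satisfies
$$\Eh_t[\xi]=\operatorname*{ess\,sup}_{\Pb'\in\mathcal P(t,\Pb)}\E^{\Pb'}[\xi|\mathcal F_t],\quad\Pb\text{-a.s., for all }\Pb\in\mathcal P.$$
If $\eta,\eta'\in L^1_G(\Omega_t)$ and $\eta$ is bounded and non-negative, then $\Eh_t[\eta'+\eta\xi]=\eta'+\eta\Eh_t[\xi]$. If $\xi$ depends only on the increments of $B$ after $t$, then $\Eh_t[\xi]=\Eh[\xi]$.
\item[(P2)] $H^p_G\subset M^p_G$ for $p\leq2$. For $p\geq2$, $M^p_G\subset H^p_G$, and the integrals of an element of $M^p_G$ against $dt$, $d\qv B$ and $dB$ are in $S^p_G$.
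\item[(P3)] If $\gamma\in M^1_G$ takes values in the symmetric matrices, then $\int_0^\cdot\Tr[\gamma_sd\qv B_s]-\int_0^\cdot2G(\gamma_s)ds$ is a non-increasing $G$-martingale, that is, a martingale for $(\Eh_t)$.
\end{itemize}

\subsection{The Generator}

The generator is a map $f:[0,T]\times\Omega\times\R^n\times\R^{n\times d}\to\R^n$. The rows of $z\in\R^{n\times d}$ are denoted by $z^1,\dots,z^n$.

\begin{Assumption}\label{ass}
For some $p>1$, $\xi\in L^p_G$ and $f(y,z)\in M^p_G$ for all $(y,z)$. Moreover, $f$ is Lipschitz in $(y,z)$, uniformly in $(t,\omega)$.
\end{Assumption}

As in \cite{hjps}, we then have $f(Y,Z)\in M^q_G$ whenever $Y,Z\in M^q_G$ and $q\leq p$.

\begin{Definition}
A pattern $\mathcal E=(\mathcal E_y,\mathcal E_z)$ consists of two sets of pairs $(i,j)$ of distinct indices in $\{1,\dots,n\}$. We say that $f$ respects $\mathcal E$ if, for $j\neq i$, $f^i$ does not depend on $y^j$ unless $(i,j)\in\mathcal E_y$, and does not depend on $z^j$ unless $(i,j)\in\mathcal E_z$. A critical cycle is a sequence $i_0,i_1,\dots,i_k=i_0$ such that all the pairs $(i_l,i_{l+1})$ are in $\mathcal E_y\cup\mathcal E_z$ and at least one of them is in $\mathcal E_z$.
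\end{Definition}

Diagonal generators correspond to $\mathcal E_z=\emptyset$. By a \emph{constant linear generator} we mean
\begin{equation}\label{lin}
f^i(y,z)=\sum_{j=1}^n\left(A_{ij}y^j+c_{ij}\cdot z^j\right),\quad A_{ij}\in\R,\ c_{ij}\in\R^d.
\end{equation}
Its own pattern is given by the off-diagonal pairs with $A_{ij}\neq0$, and by those with $c_{ij}\neq0$.

\subsection{Formulation}

We study the system
\begin{equation}\label{sys}
Y^i_t=\xi^i+\int_t^Tf^i_s(Y_s,Z_s)ds-\int_t^TZ^i_s\cdot dB_s+K^i_T-K^i_t,\quad 0\leq t\leq T,\ 1\leq i\leq n,\ \text{q.s.}
\end{equation}

\begin{Definition}\label{def.sol}
A triple $(Y,Z,K)$ satisfying \eqref{sys} is a solution if
\begin{itemize}
\item for some $q>1$, $Y\in S^q_G$, $Z\in H^q_G$ and $K_t\in L^q_G(\Omega_t)$ for all $t$;
\item each $K^i$ is non-decreasing and null at $0$;
\item each $K^i$ satisfies the minimum condition
\begin{equation}\label{min}
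K^i_t=\operatorname*{ess\,inf}_{\Pb'\in\mathcal P(t,\Pb)}\E^{\Pb'}[K^i_T|\mathcal F_t],\quad\Pb\text{-a.s., for all }t\in[0,T],\ \Pb\in\mathcal P.
\end{equation}
\end{itemize}
\end{Definition}

By (P1), \eqref{min} says that $-K^i$ is a $G$-martingale. Up to the sign of $K$, this is therefore the definition of \cite{hjps,liu}. Taking conditional $G$-expectations in \eqref{sys}, we see that every solution satisfies
\begin{equation}\label{rep}
Y^i_t=\Eh_t\left[Y^i_s+\int_t^sf^i_r(Y_r,Z_r)dr\right],\quad0\leq t\leq s\leq T.
\end{equation}

\begin{Remark}
The formulation of \cite{stz} has the same minimum condition but larger spaces, in which only measurability and square integrability are required. The solutions constructed below have moments of all orders, so that our non-uniqueness results hold in that formulation too.
\end{Remark}

\subsection{Connection with standard BSDEs}

If $\Sigma$ were a singleton, so would be $\mathcal P$, and \eqref{min} would force $K=0$. Then \eqref{sys} would be a standard system of BSDEs, which is well-posed for every pattern. Our negative results hold for every other $\Sigma$, however small.

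\section{Well-posed systems and other properties}\label{sec.prop}

\subsection{Patterns without a critical cycle}

We first recall the result for diagonal generators.

\begin{Theorem}[Liu \cite{liu}]\label{th.liu}
Let Assumption \ref{ass} hold with exponent $p$, and let $f$ be diagonal. Then for every $q\in(1,p)$, \eqref{sys} has a unique solution with exponent $q$.
\end{Theorem}

It has the following direct consequence.

\begin{Proposition}\label{prop.pos}
Let Assumption \ref{ass} hold, and let $f$ respect a pattern with no critical cycle. Then \eqref{sys} has a unique solution.
\end{Proposition}

\begin{proof}
Consider the strongly connected components of the directed graph $\mathcal E_y\cup\mathcal E_z$. We order them so that the equations of each component involve only its own unknowns and those of earlier components. No pair of $\mathcal E_z$ has both ends in one component, since it would then lie on a cycle.

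Suppose that the unknowns of the earlier components are uniquely determined, with some exponent $q\in(1,p\wedge2)$. By (P2), they are in $M^q_G$. Once they are inserted in the equations of the next component, these equations form a diagonal system which satisfies Assumption \ref{ass} with exponent $q$. By Theorem \ref{th.liu}, it has a unique solution for every exponent in $(1,q)$. We conclude by induction.
\end{proof}

\subsection{Absorbing a perturbation}

Let $A_t$ and $C_t$ be bounded real $n\times n$ matrices and let $\eps_t\in\{-1,1\}^n$. We assume that they are deterministic, and piecewise constant on $[0,t]$ for each $t<T$. Define
$$D_t:={\rm diag}(a^1_t,\dots,a^n_t),\quad\text{where }a^i_t:=\au\text{ if }\eps^i_t=1,\text{ and }a^i_t:=\al\text{ if }\eps^i_t=-1.$$
We consider the following linear equation for a triple of processes $(U,U',U'')$:
\begin{equation}\label{star}
dU_t=-(A_tU_t+C_tU'_t)dt+U'_tdX_t+\frac12\left(\Id\,d\qv X_t-D_tdt\right)U''_t.
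\end{equation}
By It\^o's formula, it is satisfied by $(w,\partial_xw,\partial_{xx}w)(t,X_t)$ when $w$ is a smooth solution of
\begin{equation}\label{pde}
\partial_tw+\frac12D\,\partial_{xx}w+C\,\partial_xw+Aw=0.
\end{equation}

\begin{Lemma}\label{absorb}
Let $U,U',U''$ be $\R^n$-valued processes which belong to $M^p_G$ for all $p$ and satisfy \eqref{star}, with $U_0$ deterministic. Assume that
\begin{equation}\label{sign}
\eps^i_t(U''_t)^i\geq0\quad\text{for all $i$ and $t$.}
\end{equation}
Let $f$ be a generator such that $f_t(y,\zeta e^\top)=A_ty+C_t\zeta$ for all $y,\zeta\in\R^n$. Then
$$Y:=U,\qquad Z:=U'e^\top,\qquad K^i:=\frac12\int_0^\cdot(U''_s)^i\left(a^i_sds-d\qv X_s\right)$$
is a solution of \eqref{sys} with terminal condition $U_T$, for every exponent $q$.
\end{Lemma}

\begin{proof}
Equation \eqref{sys} is a rewriting of \eqref{star}, and the processes are in the required spaces by (P2). Put $\gamma^i:=\frac12(U'')^iee^\top$. Then $\Tr[\gamma^id\qv B]=\frac12(U'')^id\qv X$, while \eqref{sign} gives $2G(\gamma^i)=\frac12a^i(U'')^i$. By (P3), $K^i$ is non-decreasing and satisfies \eqref{min}.
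\end{proof}

\begin{Remark}
Suppose that $\eps^i(U'')^i\geq2$ for all $i$. Then we may add to $U$ any solution $u$ of \eqref{star} with $|u''|\leq2$. The last term in the equation for $u$ has no sign, but $K$ absorbs it. The minimum condition survives, because the $i$-th component of this term vanishes under the volatility $a^i$, which is optimal for the $i$-th equation.
\end{Remark}

\section{A direct construction}\label{sec.constr}

We now look for a bounded solution of \eqref{star} with $u_T=0$ and $u_0\neq0$. It will be assembled from matrix-valued solutions on short intervals. In this section, $c$ and the constants in $O(\cdot)$ depend only on $n$, $\al$, $\au$, a bound for $A$ and $C$, and the length of the cycle under consideration.

\subsection{Notations}

$\bullet$ A process on $[s,s']$ is \emph{cylindrical} if, on each interval $[r,r')$ of some finite partition, it is a bounded Lipschitz function of $t$, of $X_t$ and of finitely many values of $X$ on $[0,r]$. Such a process is in $M^p_G$ for all $p$.

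\vspace{0.5em}
$\bullet$ A \emph{block} on $[s,s']$ is a solution $(U,U',U'')$ of \eqref{star} on this interval, made of cylindrical processes with values in $\mathbb C^{n\times n}$, such that $U$ is continuous and
$$U_s=M\text{ is deterministic},\qquad U_{s'}=g\,\Id\text{ for a scalar random variable }g.$$
We call $g$ its \emph{payoff} and $M$ its \emph{matrix}. Its \emph{cost} is the least $R\geq1$ which bounds $|U|$, $|U'|$, $|U''|$ and the Lipschitz constants of the maps $\omega\mapsto U_t(\omega)$. Linear combinations of blocks on the same interval are blocks. So are their real and imaginary parts, because \eqref{star} has real coefficients.

\vspace{0.5em}
$\bullet$ Consider blocks $U^1,\dots,U^N$ on consecutive intervals, with payoffs $|g_l|\leq1$, matrices $M_l$ and costs at most $R$. Their \emph{product} is defined on the $l$-th interval by
\begin{equation}\label{prod}
U_t:=g_1\cdots g_{l-1}\,U^l_t\,M_{l+1}\cdots M_N,
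\end{equation}
and similarly for $U'$ and $U''$. It solves \eqref{star}, since the scalar factor is known at the beginning of the interval and the constant matrices act on the right. It is also continuous at the junctions. Hence it is a block, with payoff $g_1\cdots g_N$ and matrix $M_1\cdots M_N$. Since each $g_l$ is $R$-Lipschitz, its cost is at most
\begin{equation}\label{cost}
NR^2\max_{1\leq l\leq N}|M_{l+1}\cdots M_N|,
\end{equation}
where the empty product is $\Id$.

\vspace{0.5em}
$\bullet$ Assume that $A$, $C$, $D$ are constant on $[s,s+\delta]$, with $\delta\leq1$. For a smooth $2\pi$-periodic function $\psi(x)=\sum_{\lambda\in\mathbb Z}\psi_\lambda e^{\ii\lambda x}$, let $\|\psi\|:=\sum_\lambda(1+|\lambda|)^2|\psi_\lambda|$. This norm is submultiplicative. Define
$$L_\lambda:=-\frac{\lambda^2}2D+\ii\lambda\sqrt\delta\,C+\delta A,\qquad w(t,x):=\sum_\lambda\psi_\lambda e^{\ii\lambda x/\sqrt\delta}\exp\left(\frac{s+\delta-t}\delta L_\lambda\right).$$
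For $v\in\mathbb C^n$, we have
$${\rm Re}(v^*L_\lambda v)\leq\left(-\frac{\al\lambda^2}2+|\lambda|\sqrt\delta\,|C|+\delta|A|\right)|v|^2\leq c\delta|v|^2,$$
so that $|e^{rL_\lambda}|\leq e^{c\delta}$ for $r\in[0,1]$. Thus $w$ is smooth, and it solves \eqref{pde}. The \emph{elementary block} of $\psi$ is $(w,\partial_xw,\partial_{xx}w)(t,X_t-X_s)$. Its payoff is $\psi((X_{s+\delta}-X_s)/\sqrt\delta)$ and its cost is at most $c(1+\|\psi\|)/\delta$. By Duhamel's formula, its matrix is
\begin{equation}\label{elem}
\sum_\lambda\psi_\lambda e^{L_\lambda}=\sum_\lambda\psi_\lambda e^{-\lambda^2D/2}+O\left(\sqrt\delta\,\|\psi\|\right).
\end{equation}

\vspace{0.5em}
$\bullet$ Two real elementary blocks will be used often. The \emph{idle block} corresponds to $\psi=1$, and its matrix is $e^{\delta A}$. The \emph{probe} corresponds to $\psi=\sin$. Expanding the exponential to the first order around $-D/2$, we find that its matrix is
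\begin{equation}\label{probe}
{\rm Im}\,e^{L_1}=\sqrt\delta\,H+O(\delta),\qquad H:=\int_0^1e^{-rD/2}Ce^{-(1-r)D/2}dr.
\end{equation}

\vspace{0.5em}
$\bullet$ Finally, $\Pi_i$ is the orthogonal projection on the $i$-th coordinate axis and $\Pi_i^\perp:=\Id-\Pi_i$. We say that $D$ \emph{isolates} $i$ if $D=a\Pi_i+a'\Pi_i^\perp$ with $\{a,a'\}=\{\al,\au\}$.

\subsection{Amplification on a short interval}

In this subsection $A$, $C$, $D$ are constant, $D$ isolates $i$, and we write $\Pi$ for $\Pi_i$. Let
\begin{equation}\label{psi}
\psi(x):=\frac{\cos x-e^{-a/2}}{e^{-a'/2}-e^{-a/2}}.
\end{equation}
Its mean under the centered Gaussian law is $0$ when the variance is $a$, and $1$ when the variance is $a'$. Equivalently, $\sum_\lambda\psi_\lambda e^{-\lambda^2D/2}=\Pi^\perp$. Given an interval cut into $\nu$ steps of length $\tau$, on which $X$ has increments $\Delta_1X,\dots,\Delta_\nu X$, we define the \emph{test}
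\begin{equation}\label{test}
\theta:=\frac{1+\cos(\pi S)}2\in[0,1],\qquad S:=\frac1\nu\sum_{l=1}^\nu\psi\left(\frac{\Delta_lX}{\sqrt\tau}\right).
\end{equation}
For large $\nu$, it is likely to be close to $1$ under the volatility $a$ and to $0$ under the volatility $a'$. The next lemma shows that it acts as a projection in \eqref{star}.

\begin{Lemma}\label{lem.test}
Let $\delta=1/\nu$, and let $\theta$ be the test with $\nu$ steps on an interval of length $\delta$. There are real blocks on this interval with payoffs $\theta$ and $1-\theta$, with respective matrices $\Pi+O(\delta)$ and $\Pi^\perp+O(\delta)$, and with costs at most $c\delta^{-5}$.
\end{Lemma}

\begin{proof}
On each step, whose length is $\delta^2$, we take the elementary block of $e^{\ii\pi\delta\psi}$. We have $e^{\ii\pi\delta\psi}=1+\ii\pi\delta\psi+O(\delta^2)$ for the norm $\|\cdot\|$. By linearity and \eqref{elem}, the matrix of this block is
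$$M=e^{\delta^2A}+\ii\pi\delta\left(\Pi^\perp+O(\delta)\right)+O(\delta^2)=e^{\ii\pi\delta\Pi^\perp}+O(\delta^2).$$
Since $e^{\ii\pi\delta\Pi^\perp}$ is unitary, $|M^l|\leq c$ for $l\leq\nu$, and
$$M^\nu=e^{\ii\pi\Pi^\perp}+O(\delta)=\Pi-\Pi^\perp+O(\delta).$$
The product of the $\nu$ blocks has payoff $e^{\ii\pi S}$, and its cost is at most $c\nu\delta^{-4}$ by \eqref{cost}. It remains to take the half-sum and the half-difference of the idle block of length $\delta$ and of the real part of this product.
\end{proof}

We can now single out one coefficient of the generator. Part (ii) below is the central estimate of the paper, since the factor $h/\sqrt\delta$ can be arbitrarily large.

\begin{Lemma}\label{lem.amp}
Let $h\leq1$ and $\delta\leq h^2$ be such that $1/\delta$ and $N:=h/\delta$ are integers.
\begin{itemize}
\item[\rm(i)] There is a real block of length $h+2\delta$ with matrix $h\left(\Pi A\Pi^\perp+O(h)\right)$.
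\item[\rm(ii)] There is a real block of length $2h$ with matrix
$$\frac h{\sqrt\delta}\left(\kappa\,\Pi C\Pi^\perp+O(h)\right),\qquad\kappa:=\int_0^1e^{-(ra+(1-r)a')/2}dr>0.$$
\end{itemize}
Both blocks have a payoff in $[-1,1]$ and a cost at most $c\delta^{-12}$.
\end{Lemma}

\begin{proof}
(i) We take the product of the block with payoff $\theta$, of the idle block of length $h$, and of the block with payoff $1-\theta$ on the last interval. As $\Pi\Pi^\perp=0$, its matrix is
$$\left(\Pi+O(\delta)\right)\left(\Id+hA+O(h^2)\right)\left(\Pi^\perp+O(\delta)\right)=h\,\Pi A\Pi^\perp+O(h^2).$$
The bound on the cost follows from \eqref{cost}.

\vspace{0.5em}
(ii) We cut the interval into $2N$ consecutive intervals $J_1,J_1',\dots,J_N,J'_N$ of length $\delta$. Let $s_l$ be the payoff of the probe on $J_l$ and let $\theta_l$ be the test on $J'_l$. For $1\leq l\leq N$, let $W^l$ be the product of the following $2N$ blocks:
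\begin{itemize}
\item for $r<l$, the idle block on $J_r$ and the block with payoff $\theta_r$ on $J'_r$;
\item the probe on $J_l$ and the block with payoff $1-\theta_l$ on $J'_l$;
\item for $r>l$, the idle blocks on $J_r$ and $J'_r$.
\end{itemize}
We claim that $W:=\sum_{l=1}^NW^l$ has the required properties. Its payoff is
$$g=\sum_{l=1}^N\theta_1\cdots\theta_{l-1}(1-\theta_l)s_l,\quad\text{and}\quad|g|\leq\sum_{l=1}^N\theta_1\cdots\theta_{l-1}(1-\theta_l)=1-\theta_1\cdots\theta_N\leq1.$$
Each factor of $W^l$ has a matrix of norm at most $1+c\delta$, and $N\delta\leq1$. By \eqref{cost}, the cost of $W$ is therefore at most $cN^2\delta^{-10}\leq c\delta^{-12}$.

For any matrix $E$ and $r\geq1$, we have $|(\Pi+E)^r-\Pi|\leq(1+|E|)^r-1$. Hence, by Lemma \ref{lem.test} and \eqref{probe}, the matrix of $W^l$ for $l\geq2$ is
$$\left(\Pi+O(h)\right)\left(\sqrt\delta\,H+O(\delta)\right)\left(\Pi^\perp+O(\delta)\right)\left(\Id+O(h)\right)=\sqrt\delta\left(\Pi H\Pi^\perp+O(h)\right),$$
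where we used $\sqrt\delta\leq h$. The matrix of $W^1$ is $O(\sqrt\delta)$. Since $1/N\leq h$, the matrix of $W$ is $N\sqrt\delta\,(\Pi H\Pi^\perp+O(h))$. Finally $N\sqrt\delta=h/\sqrt\delta$, and $\Pi H\Pi^\perp=\kappa\,\Pi C\Pi^\perp$ because $D=a\Pi+a'\Pi^\perp$.
\end{proof}

\begin{Remark}
The payoff $g$ looks for the first time at which the volatility switches from $a$ to $a'$, and pays the value of the probe at that time. Along a given path, the total weight of the probes is at most $1$. In the matrix, however, all the $N$ probes contribute, because the coupling $C$ may act at any time, and it then links two components with different volatilities. This is where we need $\al<\au$.
\end{Remark}

\subsection{A solution which vanishes at the terminal time}

Let $i_0,\dots,i_k=i_0$ be indices with $i_l\neq i_{l+1}$. For $0\leq l\leq k$, let $(A^l,C^l,D^l)$ be constant coefficients such that $D^l$ isolates $i_l$. We assume that
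\begin{equation}\label{cycle}
\begin{gathered}
\text{for every }l<k,\quad C^l_{i_li_{l+1}}\neq0\ \text{ or }\ A^l_{i_li_{l+1}}\neq0,\\
\text{and }C^l_{i_li_{l+1}}\neq0\text{ for at least one }l<k.
\end{gathered}
\end{equation}

\begin{Proposition}\label{prop.null}
There are times $0<t_*=t_{m_0}<t_{m_0+1}<\cdots$ increasing to $T$, and a partition of each $[t_m,t_{m+1})$ into $k+1$ consecutive pieces numbered from $0$ to $k$, with the following property. Let $(A_t,C_t,D_t)$ be equal to $(A^l,C^l,D^l)$ on every piece with number $l$, and to $(A^k,C^k,D^k)$ on $[0,t_*)$. Then \eqref{star} has a bounded $\R^n$-valued solution $(u,u',u'')$, which belongs to $M^p_G$ for all $p$, such that
$$u_0\neq0,\qquad u_T=0,\qquad|u''_t|\leq2\cdot1_{\{t\geq t_*\}}.$$
Moreover, $\sup_\omega|u_t(\omega)|\to0$ as $t\uparrow T$, and $u_t$ is Lipschitz in $\omega$, uniformly in $t$.
\end{Proposition}

\begin{proof}
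(i) We first go once around the cycle. For an integer $m\geq1$, let $h:=m^{-2}$ and $\delta:=h^{2k+2}$. For $l<k$, we apply Lemma \ref{lem.amp} with the coefficients $(A^l,C^l,D^l)$ and the index $i_l$. If $C^l_{i_li_{l+1}}\neq0$, we take the block of part (ii), whose factor is $h/\sqrt\delta=h^{-k}$. Otherwise we take the block of part (i), whose factor is $h$. For $l=k$, we take the block of Lemma \ref{lem.test} with matrix $\Pi_{i_0}+O(\delta)$.

Let $U^m$ be the product of these $k+1$ blocks, with payoff $g_m\in[-1,1]$, matrix $M_m$ and cost $R_m$. Its length $\ell_m$ is $O(m^{-2})$. Since the norm of the matrix of a block does not exceed its cost, \eqref{cost} shows that $R_m$ grows at most polynomially in $m$.

We have $\Pi_{i_l}^\perp\Pi_{i_{l+1}}=\Pi_{i_{l+1}}$. Hence, for any matrices $F^0,\dots,F^{k-1}$,
$$\left(\Pi_{i_0}F^0\Pi_{i_0}^\perp\right)\cdots\left(\Pi_{i_{k-1}}F^{k-1}\Pi_{i_{k-1}}^\perp\right)\Pi_{i_0}=\Big(\prod_{l<k}F^l_{i_li_{l+1}}\Big)\Pi_{i_0}.$$
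Let $r\geq1$ be the number of times that part (ii) was used. By \eqref{cycle}, there is a constant $\gamma\neq0$ such that, as $m\to\infty$,
$$M_m=\gamma_m(\Pi_{i_0}+E_m),\qquad\gamma_m:=\gamma\,h^{-kr+k-r},\qquad E_m\to0.$$
The exponent of $h$ is at most $-1$, so that $|\gamma_m|\to\infty$. We fix $m_0$ such that $\sum_{m\geq m_0}\ell_m<T$, and such that $|\gamma_m|\geq4$ and $|E_m|\leq1/10$ for $m\geq m_0$. We set $t_m:=T-\sum_{l\geq m}\ell_l$ and we place $U^m$ on $[t_m,t_{m+1}]$.

\vspace{0.5em}
(ii) We next find vectors $v_m\in\R^n$ such that
\begin{equation}\label{vm}
v_m=M_mv_{m+1},\qquad|v_{m_0}|=1,\qquad|v_m|\leq2^{m_0-m},\qquad m\geq m_0.
\end{equation}
Let $\mathcal C:=\{v:|\Pi_{i_0}^\perp v|\leq|\Pi_{i_0}v|\}$. For $v\in\mathcal C$, we have $|\Pi_{i_0}v|\geq0.7|v|$, and thus
$$|\Pi_{i_0}M_mv|\geq0.6|\gamma_m||v|\geq2|v|,\qquad|\Pi_{i_0}^\perp M_mv|\leq0.1|\gamma_m||v|.$$
So $M_m$ maps $\mathcal C$ into itself, and at least doubles the norm there. For $l>m_0$, we take for $v^l_l$ a multiple of the $i_0$-th basis vector and we put $v^l_m:=M_m\cdots M_{l-1}v^l_l$, the multiple being chosen so that $|v^l_{m_0}|=1$. Then $|v^l_m|\leq2^{m_0-m}$ for $m_0\leq m\leq l$. A diagonal extraction as $l\to\infty$ gives \eqref{vm}.

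\vspace{0.5em}
(iii) We now define
$$u_t:=g_{m_0}\cdots g_{m-1}\,U^m_tv_{m+1},\qquad t\in[t_m,t_{m+1}),$$
and similarly $u'$ and $u''$. We set $u_T:=0$. On $[0,t_*)$, we set $u_t:=e^{(t_*-t)A^k}v_{m_0}$ and $u'=u''=0$, so that $u_0\neq0$. By \eqref{vm}, $u$ is continuous at each $t_m$, and as in \eqref{prod} it solves \eqref{star} on $[0,T)$.

On $[t_m,t_{m+1})$, the three processes are bounded by $R_m2^{m_0-m}$, which tends to $0$. They are thus uniform limits of cylindrical processes, and \eqref{star} holds up to time $T$. On the same interval, the Lipschitz constant of $u_t$ is at most $(1+\sum_{l<m}R_l)R_m2^{m_0-m}$, which is bounded in $m$. We finally multiply $(u,u',u'')$ by a small positive constant to obtain $|u''|\leq2$.
\end{proof}

\subsection{Main result}

We can now state and prove the classification.

\begin{Theorem}\label{main}
Let $T>0$, $d\geq1$ and $n\geq2$.

\vspace{0.3em}
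\noindent{\rm 1)} For every pattern $\mathcal E$, the following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $\mathcal E$ has no critical cycle.
\item[\rm(ii)] System \eqref{sys} has at most one solution whenever Assumption \ref{ass} holds and $f$ respects $\mathcal E$.
\item[\rm(iii)] System \eqref{sys} has at least one solution whenever Assumption \ref{ass} holds and $f$ respects $\mathcal E$.
\end{itemize}
{\rm 2)} Let $f$ be any constant linear generator whose pattern has a critical cycle. Then there is a bounded $\xi\in\bigcap_pL^p_G$ for which \eqref{sys} has a continuum of bounded solutions with distinct values of $Y_0$.

\vspace{0.3em}
\noindent{\rm 3)} For $d=1$, system \eqref{example} has a continuum of solutions with distinct values of $Y_0$. In each of them, $Y_t$ is the sum of a polynomial in $(t,B_t)$ and of a bounded Lipschitz function of the path.
\end{Theorem}

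\begin{proof}
By Proposition \ref{prop.pos}, (i) implies (ii) and (iii).

\vspace{0.5em}
\emph{Step 1: proof of 2), which shows that (ii) implies (i).} Let $f$ be given by \eqref{lin}. We choose $e$ satisfying \eqref{direction} and such that $c_{ij}\cdot e\neq0$ whenever $c_{ij}\neq0$, and we put $C_{ij}:=c_{ij}\cdot e$. Then $f(y,\zeta e^\top)=Ay+C\zeta$. Along a critical cycle, \eqref{cycle} holds with $A^l=A$, $C^l=C$ and any $D^l$ isolating $i_l$. Let $u$ be given by Proposition \ref{prop.null}, and let $\eps_t$ be the vector of signs associated with $D_t$. We define $V$ by $V=0$ on $[0,t_*]$ and
\begin{equation}\label{back}
dV_t=-A_tV_tdt+\left(\Id\,d\qv X_t-D_tdt\right)\eps_t,\qquad t\geq t_*.
\end{equation}
By variation of constants, $V$ is q.s. bounded and belongs to $S^p_G$ for all $p$. It solves \eqref{star} with $V'=0$ and $V''_t=2\eps_t1_{\{t\geq t_*\}}$. For every $\rho\in[-1,1]$, the process $V+\rho u$ then satisfies \eqref{star} and \eqref{sign}. By Lemma \ref{absorb}, it yields a bounded solution of \eqref{sys} with terminal condition $\xi:=V_T$ and initial value $\rho u_0$.

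\vspace{0.5em}
\emph{Step 2: proof of 3).} Here $X=B$, $A=0$ and $C=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The matrix $D={\rm diag}(\au,\al)$ isolates both indices. We can therefore apply Proposition \ref{prop.null} to the cycle $1,2,1$ with constant coefficients and $\eps=(1,-1)$. With $s:=T-t$, the functions
$$w^1(t,x):=x^2-2sx+\au s+s^2,\qquad w^2(t,x):=-x^2+2sx-\al s-s^2$$
solve \eqref{pde}, with $w(T,x)=(x^2,-x^2)$ and $\partial_{xx}w=2\eps$. By Lemma \ref{absorb}, $Y_t=w(t,B_t)+\rho u_t$ gives a solution of \eqref{example} for every $\rho\in[-1,1]$.

\vspace{0.5em}
\emph{Step 3: (iii) implies (i).} Let $i_0,\dots,i_k$ be a critical cycle of $\mathcal E$. This time, only one coupling is active on each piece. For $l<k$, we set $C^l_{i_li_{l+1}}:=1$ if $(i_l,i_{l+1})\in\mathcal E_z$, and $A^l_{i_li_{l+1}}:=1$ otherwise. All the other entries of $A^l$ and $C^l$ are $0$, and $A^k=C^k=0$. Let $u$ be given by Proposition \ref{prop.null}, and note that $u_{t_*}=u_0\neq0$.

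For $m_0\leq m\leq\infty$, with $t_\infty:=T$, let
$$f^{[m]}_t(y,z):=(A_ty+C_tze)1_{\{t<t_m\}},$$
and let $V^{[m]}$ be defined by \eqref{back} with $A_t1_{\{t<t_m\}}$ in place of $A_t$. For finite $m$, put
$$Y^{[m]}_t:=V^{[m]}_t+u_{t\wedge t_m}1_{\{m\text{ even}\}},\qquad\xi^{[m]}:=Y^{[m]}_T.$$
By Lemma \ref{absorb}, $Y^{[m]}$ is part of a solution $(Y^{[m]},Z^{[m]},K^{[m]})$ with data $(\xi^{[m]},f^{[m]})$. Moreover, $\xi^{[m]}$ converges uniformly, outside a polar set, to $\xi^{[\infty]}:=V^{[\infty]}_T$, whereas $Y^{[m]}_{t_*}=u_01_{\{m\text{ even}\}}$ does not converge.

We now combine these equations into a single one. Let $\underline\alpha,\overline\alpha\in\Sigma$ achieve the minimum and the maximum in \eqref{direction}, and let $\alpha_m:=\underline\alpha+(\overline\alpha-\underline\alpha)/m\in\Sigma$. Under $\Pb^{\alpha_m}$, the variable $\eta:=\qv X_{t_*}$ is equal to $x_m:=t_*\,e\cdot\alpha_me$, and this sequence is strictly decreasing. We choose Lipschitz functions $\varphi_m:\R\to[0,1]$ with disjoint supports such that $\varphi_m=1$ near $x_m$, and we define
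$$\xi:=\xi^{[\infty]}+\sum_{m}\varphi_m(\eta)\left(\xi^{[m]}-\xi^{[\infty]}\right),\qquad f:=f^{[\infty]}+\sum_{m}\varphi_m(\eta)\left(f^{[m]}-f^{[\infty]}\right).$$
The first series converges uniformly, because the supports are disjoint. For fixed $(y,z)$, the remainder of order $m$ of the second one is uniformly bounded and vanishes on $[0,t_m)$, so this series converges in every $M^p_G$. The generator $f$ is linear in $(y,z)$ with bounded coefficients, and it respects $\mathcal E$. Thus Assumption \ref{ass} holds.

Suppose that there is a solution $(Y,Z,K)$ with data $(\xi,f)$. Fix $m$, and let $\chi\geq0$ be a bounded Lipschitz function of $\eta$ which equals $1$ when $\eta=x_m$ and vanishes unless $\varphi_m(\eta)=1$. Then $\chi\xi=\chi\xi^{[m]}$ and $\chi f(Y,Z)=f^{[m]}(\chi Y,\chi Z)$. By \eqref{rep} and (P1), both $(\chi Y,\chi Z)$ and $(\chi Y^{[m]},\chi Z^{[m]})$ satisfy
$$y^i_t=\Eh_t\left[y^i_s+\int_t^sf^{[m],i}_r(y_r,z_r)dr\right],\quad t_*\leq t\leq s\leq T,\qquad y_T=\chi\xi^{[m]},$$
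and in both cases $z^i$ is determined by the covariation of $y^i$ with $B$.

These relations determine $(y,z)$ on $[t_*,T]$. Indeed, this interval is the union of $[t_m,T]$ and of finitely many pieces. On each of them, either $f^{[m]}=0$, or only one component $f^{[m],i}$ is non-zero, and it depends only on $(y^j,z^j)$ for one $j\neq i$. The value of $y$ at the right endpoint therefore determines first the components other than $i$, and then the $i$-th one. By backward induction, $\chi Y_{t_*}=\chi Y^{[m]}_{t_*}$, q.s. Since $\chi=1$, $\Pb^{\alpha_m}$-a.s., we obtain
$$\E^{\Pb^{\alpha_m}}[Y_{t_*}]=u_01_{\{m\text{ even}\}},\qquad m\geq m_0.$$
On the other hand, $\E^{\Pb^{\alpha_m}}[\zeta]\to\E^{\Pb^{\underline\alpha}}[\zeta]$ for $\zeta\in{\rm Lip}(\Omega_T)$, and by density for every $\zeta\in L^1_G$. As $Y_{t_*}\in L^1_G$, this is a contradiction.
\end{proof}

\begin{Remark}
Part 2) holds for arbitrarily small non-zero coefficients and arbitrarily small $T$, so no smallness condition restores uniqueness. Part 3) shows that Markovian data do not restore it either, even when the associated system $\partial_tw^i+G(\partial_{xx}w^i)+f^i(w,\partial_xw)=0$ is uniformly parabolic and has a polynomial solution.
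\end{Remark}

\begin{Remark}
Unlike non-uniqueness, non-existence is tied to the spaces of Definition \ref{def.sol}, since Step 3 uses $Y_{t_*}\in L^1_G$. It also uses random coefficients. We make no claim about existence in the larger spaces of \cite{stz}, or about existence for every $\xi$ when the generator is constant.
\end{Remark}

\section{Representation of $G$-martingales}\label{sec.rep}

We now take $n=1$ and $f=0$. For $\xi\in L^p_G$ with $p>1$, the unique solution of \eqref{sys} gives the decomposition of \cite{stzG,song}
\begin{equation}\label{gmart}
\Eh_t[\xi]=\Eh[\xi]+\int_0^tZ_s\cdot dB_s-K_t.
\end{equation}
The question of Peng recalled in the Introduction is whether one always has
\begin{equation}\label{conj}
K_t=\int_0^t2G(\gamma_s)ds-\int_0^t\Tr[\gamma_sd\qv B_s]
\end{equation}
for some process $\gamma$. This would force $K$ to be absolutely continuous under every $\Pb\in\mathcal P$. Let $\underline\Pb:=\Pb^{\underline\alpha}$ and $\overline\Pb:=\Pb^{\overline\alpha}$, with expectations $\underline\E$ and $\overline\E$. Under these measures, $X$ is a Brownian motion with variance $\al$ and $\au$ respectively.

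\vspace{0.5em}
If no continuity in $\omega$ is required, there is a short counterexample. For a bounded continuous non-decreasing $\phi$, we have $\Eh_t[\phi(\qv X_T)]=\phi(\qv X_t+\au(T-t))$. Under $\underline\Pb$, this is a singular function of $t$ when $\phi$ is the Cantor function of $[\al T,\au T]$. Such a terminal condition is nowhere continuous on $\Omega$, and it leaves open the case of the uniformly continuous data on which \cite{stz,mpz} are built. The tests \eqref{test} allow us to settle this case as well.

\begin{Theorem}\label{th.sing}
For every $\epsilon\in(0,1)$, there are a compact set $\mathcal N\subset[0,T]$ of Lebesgue measure zero and a map $\xi:\Omega\to[0,1]$ with the following properties.
\begin{itemize}
\item[\rm(i)] $\xi$ is Fr\'echet differentiable for the uniform norm, and its derivative is bounded and $\beta$-H\"older continuous for every $\beta<1$.
\item[\rm(ii)] The process $K$ in \eqref{gmart} satisfies $\underline\E[K_T]\leq1$ and $\underline\E\left[\int_0^T1_{\mathcal N}(t)dK_t\right]\geq1-\epsilon$.
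\end{itemize}
In particular, \eqref{conj} holds for no process $\gamma$.
\end{Theorem}

\begin{proof}
\emph{Step 1: the construction.} The only interval of level $0$ is $[0,T]$. An interval $I$ of level $j$ has length $T2^{-j}/(j+1)$. We split it into a closed left interval $I^-$ and a closed right interval $I^+$ of level $j+1$, separated by a gap of length $T2^{-j}/((j+1)(j+2))$. The union $\mathcal N_j$ of the $2^j$ intervals of level $j$ has measure $T/(j+1)$, and we set $\mathcal N:=\bigcap_j\mathcal N_j$.

For $I$ of level $j$, let $\theta_I$ be the test \eqref{test} on the gap of $I$, with $a=\au$, $a'=\al$ and $\nu_j:=\nu_0(j+1)^2$ steps. The variable $S$ is an average of $\nu_j$ independent bounded variables, whose mean is $0$ under $\overline\Pb$ and $1$ under $\underline\Pb$. Since $1-\theta_I\leq\pi^2S^2/4$ and $\theta_I\leq\pi^2(1-S)^2/4$, we get
\begin{equation}\label{accuracy}
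\Eh[\theta_I]\geq\overline\E[\theta_I]\geq1-\epsilon_j,\qquad\underline\E[\theta_I]\leq\epsilon_j,\qquad\epsilon_j:=c/\nu_j.
\end{equation}
We choose $\nu_0$ so that $\sum_j\epsilon_j\leq\epsilon/2$.

Let $(\xi_I)$ be the unique family of $[0,1]$-valued maps such that
\begin{equation}\label{rec}
\xi_I=\theta_I\,\frac{1+\xi_{I^-}}2+(1-\theta_I)\,\frac{\xi_{I^+}}2.
\end{equation}
Existence and uniqueness hold because the right-hand side is a contraction for the uniform norm. Each $\xi_I$ is a uniform limit of bounded Lipschitz functions of finitely many increments of $X$ in $I$. We set $\xi:=\xi_{[0,T]}$. Iterating \eqref{rec} gives
\begin{equation}\label{series}
\xi=\sum_{j\geq0}2^{-j-1}F_j,\qquad F_j:=\sum_{I\text{ of level }j}w_I\theta_I,
\end{equation}
where $w_{[0,T]}=1$, $w_{I^-}=w_I\theta_I$ and $w_{I^+}=w_I(1-\theta_I)$. Property (i) is deduced from this formula in the Appendix.

The weights of a given level add up to $1$, and $w_I$ is independent of $\theta_I$ under $\overline\Pb$ and $\underline\Pb$, since the gaps are disjoint. The same expansion holds for every $\xi_I$, so that \eqref{accuracy} yields, for $I$ of level $j$,
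\begin{equation}\label{ends}
\Eh[\xi_I]\geq\overline\E[\xi_I]\geq1-\epsilon_j,\qquad\underline\E[\xi_I]\leq\epsilon_j.
\end{equation}

\emph{Step 2: proof of (ii).} Let $m_I(t):=\underline\E[\Eh_t[\xi_I]]$ for $t\in I$, and $m:=m_{[0,T]}$. By \eqref{gmart}, $\underline\E[K_t]=m(0)-m(t)\leq1$.

If $t\in I^+$, then (P1) gives
$$\Eh_t[\xi_I]=\theta_I\,\frac{1+\xi_{I^-}}2+\frac{1-\theta_I}2\,\Eh_t[\xi_{I^+}].$$
The last conditional expectation depends only on the increments of $X$ in $I^+$. Hence, on $I^+$, the function $m_I-\frac12(1-\underline\E[\theta_I])m_{I^+}$ is constant.

Let now $b:=\Eh[\xi_{I^+}]\in[0,1]$. At the right endpoint of the gap, the formula above reads $\frac b2+\frac12\theta_I(1+\xi_{I^-}-b)$. The coefficient of $\theta_I$ is non-negative, and it is known at the left endpoint of the gap. Applying (P1) twice, we obtain for $t\in I^-$
$$\Eh_t[\xi_I]=\frac b2+\frac{\Eh[\theta_I]}2\left(1+\Eh_t[\xi_{I^-}]-b\right).$$
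Hence, on $I^-$, the function $m_I-\frac12\Eh[\theta_I]m_{I^-}$ is constant.

Let $I=[s,s']$ be of level $j$. By \eqref{ends}, $m_I(s)-m_I(s')=\Eh[\xi_I]-\underline\E[\xi_I]\geq1-2\epsilon_j$. Going up through the ancestors of $I$ and using \eqref{accuracy}, we get
$$\underline\E[K_{s'}-K_s]=m(s)-m(s')\geq2^{-j}(1-2\epsilon_j)\prod_{l<j}(1-\epsilon_l).$$
We sum over the $2^j$ intervals of level $j$ and let $j\to\infty$. This gives
$$\underline\E\left[\int_0^T1_{\mathcal N}(t)dK_t\right]\geq\prod_{l\geq0}(1-\epsilon_l)\geq1-\epsilon,$$
which is (ii).
\end{proof}

\appendix
\section{Appendix}

\subsection{Technical proof}

\begin{proof}[Proof of Theorem \ref{th.sing}{\rm(i)}]
We write $\nabla$ for the Fr\'echet derivative on $\Omega$, and we allow $c$ to depend on $T$ and $\nu_0$. The steps of a test of level at most $j$ have length at least $2^{-j}(j+1)^{-4}/c$. By \eqref{test}, such a test satisfies
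$$\|\nabla\theta_I\|\leq b_j,\qquad\|\nabla^2\theta_I\|\leq b_j^2,\qquad b_j:=c\,2^{j/2}(j+1)^2\geq1.$$
Fix $j$. Put $\Phi_I:=\theta_I$ for $I$ of level $j$, and $\Phi_I:=\theta_I\Phi_{I^-}+(1-\theta_I)\Phi_{I^+}$ at the lower levels. These maps take values in $[0,1]$, and $F_j=\Phi_{[0,T]}$. Differentiating the recursion, we obtain
\begin{align*}
\|\nabla\Phi_I\|&\leq b_j+\max_\pm\|\nabla\Phi_{I^\pm}\|,\\
\|\nabla^2\Phi_I\|&\leq b_j^2+4b_j\max_\pm\|\nabla\Phi_{I^\pm}\|+\max_\pm\|\nabla^2\Phi_{I^\pm}\|.
\end{align*}
It follows that $\|\nabla F_j\|\leq(j+1)b_j$ and $\|\nabla^2F_j\|\leq5(j+1)^2b_j^2$. By interpolation, the $\beta$-H\"older norm of $\nabla F_j$ is at most $c((j+1)b_j)^{1+\beta}$. For $\beta<1$, we have
$$\sum_{j\geq0}2^{-j}\left((j+1)^32^{j/2}\right)^{1+\beta}<+\infty.$$
The series \eqref{series} thus converges in $C^{1,\beta}(\Omega)$, which ends the proof.
\end{proof}

\end{document}
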